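# Universal graphs without large cliques when GCH fails

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Rado [5] found a countable graph containing every countable graph as an induced subgraph, and under GCH there is an analogue in each infinite cardinal. Forbidding an infinite clique changes the picture. Komjáth and Shelah [3, Theorem 1] proved under GCH that, for infinite $\kappa\le\lambda$, the $K(\kappa)$-free graphs of size $\lambda$ have a universal member exactly when $\mathrm{cf}(\kappa)>\mathrm{cf}(\lambda)$. In particular, there is none if $\lambda$ is regular. This last case is due to Galvin, whose proof uses $\lambda^{<\kappa}=\lambda$.

The existence half of their theorem cannot be proved in ZFC. Kojman [2] showed that there is no strongly universal $K(\kappa)$-free graph of size $\lambda$ if $\mathrm{cf}(2^\theta)\le\lambda<2^\theta$ for some infinite $\theta$. In the other direction, [3, Theorem 4] and Thompson [8] give models with small universal *families* of graphs omitting an uncountable clique. If nothing is forbidden, Shelah [6,7] forced a single universal graph in a prescribed regular cardinal below the continuum; see also Mekler [4].

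We show that the nonexistence half can fail for **every** pair of regular cardinals $\omega<\kappa\le\lambda$. It is consistent that one $K(\kappa)$-free graph of size $\lambda$ contains all such graphs as induced subgraphs (Theorem 1). No large cardinals are needed. The continuum can be any cardinal of cofinality greater than $\lambda$, and by Kojman's theorem no other value above $\lambda$ is possible. We then determine when a universal graph can consistently exist, provided neither $\kappa$ nor $\lambda$ is singular of uncountable cofinality (Theorem 2). The answer is $\mathrm{cf}(\kappa)>\omega$.

Section 1 contains the easy ZFC obstruction. In Section 2 we adapt Baumgartner's thinning-out forcing [1], and Section 3 develops a class of ccc iterations. In Section 4 we embed graphs into a generic graph by choosing vertices from countable blocks placed along almost disjoint sets, an idea from [6,7]. The new difficulty is that an embedding can create large cliques, even in the graph being embedded. We therefore give some graphs a large clique instead of embedding them. A descent argument shows that the generic graph then acquires none.

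**Notation.** As in [3], $K(\kappa)$ is the complete graph on $\kappa$ vertices, and a *$(\lambda,\kappa)$-graph* is a $K(\kappa)$-free graph on $\lambda$ vertices. It is *weakly (strongly) universal* if every $(\lambda,\kappa)$-graph is isomorphic to a subgraph (an induced subgraph) of it. For disjoint $a,a'$ put $a\otimes a'=\{\{\alpha,\beta\}:\alpha\in a,\ \beta\in a'\}$. We often write $xy$ for $\{x,y\}$. In forcing, $q\le p$ means that $q$ is stronger.

## 1. When the cofinality is countable

The folklore argument for $\kappa=\omega$, recorded in [3], extends as follows.

**Lemma 1.** *If $\kappa\le\lambda$ and $\mathrm{cf}(\kappa)=\omega$, there is no weakly universal $(\lambda,\kappa)$-graph.*

**Proof.** Suppose $X$ is one, and write $\kappa=\sum_{n<\omega}\kappa_n$ with $\kappa_n<\kappa$. Let $X_n$ consist of $X$ and a new clique $C_n$ of size $\kappa_n$, joined completely to $X$. It is $K(\kappa)$-free, so there is a weak embedding $g_n:X_n\to X$. For $n<m$, the set $g_{n+1}\cdots g_m[C_m]\subseteq X$ is joined completely to $C_n$ in $X_n$. Hence $\bigcup_n g_0\cdots g_n[C_n]$ is a clique of size $\kappa$ in $X$. ∎

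## 2. A supply of almost disjoint sets

Fix regular cardinals $\omega<\kappa\le\lambda$ and a cardinal $\chi$ with $\mathrm{cf}(\chi)>\lambda$. Let $S$ be the set of nonempty finite sequences from $\chi$, ordered by the initial segment relation.

**Lemma 2.** *(GCH) In a cofinality preserving extension, $\chi^\lambda=\chi$ and there are sets $A_\tau\in[\lambda]^\lambda$ $(\tau\in S)$ such that*

*(a) $A_\rho\cap A_\tau$ is finite whenever $\rho,\tau$ are incomparable;*

*(b) for every $Z\in[\lambda]^\kappa$ there are $\chi$ many $\tau$ with $|Z\cap A_\tau|=\kappa$.*

**Proof.** Let $\mu$ range over the infinite regular cardinals $\le\lambda$, called *levels*. A condition is a sequence $s=(D_\mu,B_\mu,R_\mu)_\mu$, where
$$D_\mu\in[S]^{<\mu},\qquad B_\mu\in[\lambda]^{<\mu},\qquad R_\mu\subseteq D_\mu\times B_\mu,$$
and all three sets increase with $\mu$. Put $s'\le s$ if, for every $\mu$,

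- $D_\mu\subseteq D'_\mu$, $B_\mu\subseteq B'_\mu$, and $R'_\mu\cap(D_\mu\times B_\mu)=R_\mu$;
- for $x\in B'_\mu\setminus B_\mu$, the *trace* $\{\tau\in D_\mu:(\tau,x)\in R'_\mu\}$ of $x$ on $D_\mu$ is a finite chain.

There are $\chi$ conditions. The sets $D_\mu,B_\mu$ can always be enlarged without changing any $R_\mu$. For a generic $G$, let $A^\mu_\tau=\{x:(\tau,x)\in R^s_\mu\text{ for some }s\in G\}$ and $A_\tau=A^\omega_\tau$. Density gives $|A_\tau|=\lambda$ and (a).

**Claim 1.** *The forcing is $\lambda^+$-cc. For each level $\mu$, the range of any new function from $\mu$ to the ordinals is covered by a ground model set of size $\mu$.*

**Proof.** Given $s$ and a name for an ordinal, try to choose $s^\alpha\le s$ $(\alpha<\mu^+)$ deciding it in different ways, with their parts above $\mu$ decreasing. At step $\alpha$, look below the condition which agrees with $s$ at levels $\le\mu$, and above $\mu$ is the union of $s$ and the earlier $s^\beta$.

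Suppose this never stops. Thin out so that the $D^\alpha_\mu$ and the $B^\alpha_\mu$ form $\Delta$-systems with roots $D^*,B^*$. As $\mu^{<\mu}=\mu$, we can also make the conditions agree on $D^*$, $B^*$ and $D^*\times B^*$ at all levels $\le\mu$. Let $\alpha_0$ be the first remaining index. Discard the at most $\mu$ indices for which $B^\alpha_\mu\setminus B^*$ meets $B^{\alpha_0}_{\mu^+}$; if $\mu=\lambda$, discard those for which it is nonempty. Now in each remaining $s^\alpha$, every point of $B^\alpha_\mu\setminus B^*$ has a finite chain as its trace on $D^*$ at levels $\le\mu$. So any two remaining conditions are compatible: take unions at levels $\le\mu$, and the later condition above $\mu$. This is a contradiction.

Thus we can restrict the ordinal to $\mu$ possible values without changing the levels $\le\mu$. Repeating this $\mu$ times proves the covering statement. For $\mu=\lambda$, the compatibility argument applies to any $\lambda^+$ conditions. ∎

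It follows that cofinalities are preserved and $\chi^\lambda=\chi$. Also, every set of fewer than $\kappa$ ground model objects is covered by a ground model set of size $<\kappa$. (For a set of singular size $\nu$, split it into $\mathrm{cf}(\nu)$ smaller sets, cover these, and then cover the family of covers.)

Let $Z\in[\lambda]^\kappa$ in the extension. For $\rho\in S\cup\{\emptyset\}$ and $D\subseteq S$, let $Z(\rho,D)$ consist of those $z\in Z$ such that every $\tau\in D$ with $z\in A^\kappa_\tau$ is an initial segment of $\rho$.

**Claim 2.** *For some $\rho$, we have $|Z(\rho,D)|=\kappa$ whenever $|D|<\kappa$.*

**Proof.** Otherwise choose a counterexample $D(\rho)$ for every $\rho$. Find $D$ of size $<\kappa$ which includes $D(\rho)$ for all $\rho\in D\cup\{\emptyset\}$. Some $s\in G$ has $D\subseteq D^s_\kappa$. For $z\notin B^s_\kappa$, the set $\{\tau\in D:z\in A^\kappa_\tau\}$ is a finite chain. So $Z$ is covered by $B^s_\kappa$ and the sets $Z(\rho,D(\rho))$, $\rho\in D\cup\{\emptyset\}$. This contradicts the regularity of $\kappa$. ∎

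Fix such a $\rho$ and a ground model set $Z'\in[\lambda]^\kappa$ including $Z$. For $J\subseteq S$, let $s|J$ be obtained by restricting each $D_\mu$ to $J$ and each $R_\mu$ to $J\times\lambda$. If $s'\le s|J$ and $s'=s'|J$, then the levelwise union $s\cup s'$ extends both $s$ and $s'$. So the restricted conditions form a complete suborder. By the chain condition, $Z$ has a name $\dot Z$ in this suborder for some $J$ of size $\le\lambda$.

By density, there are $\chi$ immediate successors $\tau\notin J$ of $\rho$ such that some $s\in G$ has $\{\tau\}\times Z'\subseteq R^s_\mu$ at all levels $\mu>\kappa$. Fix one. Consider any condition $s$ with this property which forces the stated properties of $\rho$ and $Z'$. Find $s'\le s$ and $z\in B^{s'}_\omega\setminus B^s_\kappa$ such that $s'$ forces $z\in\dot Z(\rho,D^s_\kappa)$. Form $s\cup(s'|J)$, and add $\tau$ to each $D_\mu$ and $(\tau,z)$ to each $R_\mu$.

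The result extends $s'|J$, so it forces $z\in\dot Z\cap \dot A_\tau$. It also extends $s$. Indeed, above $\kappa$ the pair $(\tau,z)$ was already present, and at levels $\mu\le\kappa$ the trace of $z$ on $D^s_\mu$ consists of initial segments of $\tau$. By genericity, $Z\cap A_\tau$ is contained in no $B^s_\kappa$ with $s\in G$. It therefore has size $\kappa$. ∎

Until the end of the proof of Theorem 1, we work in the model of Lemma 2.

## 3. Iterations with finite conditions

We define, by recursion on $\delta\le\chi$, the notion of a *system* of length $\delta$ and its poset $P_\delta$. We first describe the data, then a game, and then the requirements on the data.

**The data.** Each *stage* $\xi<\delta$ has its own set of *items*. An item $i$ has a finite nonempty *cell* $a_i\subseteq\lambda$ and a condition $p_i\in P_\xi$. The cells of one stage are pairwise disjoint. Two distinct items of one stage form a *couple*. A couple $\{i,j\}$ has a set $E_{ij}\subseteq a_i\otimes a_j$ and two countable sets $W_{ij},M_{ij}$, specified below.

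The *variables* are the items and the pairs $e\in[\lambda]^2$. An *assignment* $r$ is a finite partial function from the variables to $\{0,1\}$. We use the following terms.

- $r$ *selects* $i$ if $r(i)=1$. It selects a couple if it selects both members.
- $r$ *meets* the couple $\{i,j\}$ if it includes an assignment from $W_{ij}$.
- $r$ *claims* $e$ if $e\in E_{ij}$ for a couple selected by $r$.
- $e$ is *$\zeta$-safe* for $r$ if $r(i)=0$ or $r(j)=0$ whenever $\{i,j\}$ is a couple of stage $\zeta$ with $e\in E_{ij}$.
- $\mathrm{vert}(r)$ is the union of the pairs, and of the cells of the items, in $\mathrm{Dom}(r)$.
- $r|\xi$ is obtained by deleting the items of stages $\ge\xi$.

The poset $P_\delta$ consists of the assignments which include $p_i$ for every selected item $i$ and meet every selected couple. It is ordered by reverse inclusion. Giving values to new pairs, or the value $0$ to new items, turns a condition into a condition.

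For a couple of stage $\xi$, the members of $W_{ij}$ will involve only pairs and items of earlier stages. Thus if $p\in P_\delta$, then $p|\xi\in P_\xi$, and $q\cup p\in P_\delta$ for every $q\le p|\xi$ in $P_\xi$. So $P_\xi$ is a complete suborder of $P_\delta$, and we regard the Boolean completions $\mathbb B_\xi$ as increasing. Let $[r]$ be the Boolean value that the generic function includes $r$. The poset $P_0$ adds a graph $X$ on $\lambda$, whose edges are the pairs of value $1$. Write $X(e)$ for the Boolean value of $e\in X$.

**Closed sets.** Treat vertices and stages as objects of different sorts, and let $M$ be a countable set of vertices and stages. A pair is *in $M$* if both its ends are. An item is *in $M$* if its stage and all vertices of its cell are. We call $M$ *closed* if

- whenever the stage of $i$ belongs to $M$ and $a_i$ meets $M$, the item $i$ and all variables of $p_i$ are in $M$;
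- whenever both members of a couple $\{i,j\}$ are in $M$, we have $M_{ij}\subseteq M$.

The *height* of $M$ is $\sup\{\alpha+1:\alpha\text{ a vertex of }M\}$, which is less than $\lambda$. Let $r|M$ be the restriction of $r$ to the variables in $M$. Let $P|M$ be the countable set of conditions using only these variables. We say that $M$ *decides* $b\in\mathbb B_\delta$ if every member of $P|M$ has an extension in $P|M$ deciding $b$.

Suppose $N$ is a countable elementary submodel of a large $H(\theta)$ containing the system. Its vertices and stages form a closed set $M$, and $P|M=P_\delta\cap N$. This set decides every $b\in N\cap\mathbb B_\delta$.

**The game.** A position over $P_\delta$ is $(r,E)$, where $r$ is an assignment and the *reserve* $E$ is a finite set of pairs outside $\mathrm{Dom}(r)$. Player I may stop, or play a round as follows.

1. I names a closed $M$ whose height is at most $\max e$ for every $e\in E$.
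2. II chooses $p\in P|M$ including $r|M$, a finite set $d$ of vertices of $M$, and a finite set $u$ of stages of $M$.
3. I chooses $q\le p$ in $P|M$ and a partial function $v:E\to\{0,1\}$, and puts $r'=r\cup q\cup v$. He also chooses a finite reserve $E'$ disjoint from $\mathrm{Dom}(r')$. Each pair in $E'\setminus E$ must have one end in $M\setminus d$ and the other outside $M$, and must be $\zeta$-safe for $r'$ for all $\zeta\in u$.

The next position is $(r',E')$. We say that $(r,E)$ **secures** $b\in\mathbb B_\delta$ if I has a strategy under which every play is finite, and ends either because II cannot move or with I stopping at an assignment $r^*$ with $[r^*]\le b$. Informally, I can make $b$ true by controlling the reserved pairs. By naming $M=\emptyset$, he can assign or release reserved pairs at any time.

**The requirements.** At each stage $\xi$ we require the following.

**(R1)** There is a finite $w_\xi\subseteq S$, no member of which is an initial segment, proper or not, of a member of an earlier $w_\zeta$. All cells of stage $\xi$ lie in $T_\xi=\bigcup_{\tau\in w_\xi}A_\tau$.

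**(R2)** For each couple, $p_i\cup p_j$ is a function and $a_j\cap\mathrm{vert}(p_i)=\emptyset$. The set $E_{ij}$ consists of the pairs in $a_i\otimes a_j$ not claimed by $p_i\cup p_j$.

**(R3)** If $\zeta<\xi$ and $T_\zeta\cap T_\xi$ is infinite, every $e\in E_{ij}$ is $\zeta$-safe for $p_i\cup p_j$.

**(R4)** Each couple has a value $b_{ij}\in\mathbb B_\xi$ and a strategy $\sigma_{ij}$ by which $(p_i\cup p_j,E_{ij})$ secures $b_{ij}$ over $P_\xi$. The set $W_{ij}$ consists of the assignments at which $\sigma_{ij}$ stops, together with a countable maximal antichain of conditions below $b_{ij}$. The set $M_{ij}$ is the closed set for $P_\xi$ given by a countable elementary submodel containing $\sigma_{ij},b_{ij},W_{ij}$ and the system below $\xi$.

Since II has countably many choices in each round, $W_{ij}$ is countable. Its variables are in $M_{ij}$, and every set named by $\sigma_{ij}$ is included in $M_{ij}$. A condition meeting $\{i,j\}$ forces $b_{ij}$. Conversely, a condition of $P_\xi$ forcing $b_{ij}$ can be extended in $P_\xi$ to meet $\{i,j\}$. Lemma 5 will show that the antichain in (R4) is automatically countable.

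**Lemma 3.** *Suppose $(r,E)$ secures $b$.*

*(a) Every position $(r^+,E^+)$ with $r^+\supseteq r$ and $E^+\supseteq E$ secures $b$, also over any longer system.*

*(b) If $e\in E$ and $b$ is decided by a closed set of height $\le\max e$, then $(r,E)$ secures $b\wedge\neg X(e)$.*

**Proof.** (a) Release $E^+\setminus E$ and follow the given strategy, always adding $\mathrm{vert}(r^+)\cap M$ to II's set $d$.

(b) Simulate the given strategy as long as it names sets of height $\le\max e$. In the actual play keep $e$ reserved and unassigned, and in the simulation add $e\cap M$ to $d$. The pair $e$ is in none of these sets $M$, so II's answers are legal in the simulation.

Eventually the strategy stops or names a set of height $>\max e$. In the first case release all pairs except $e$. In either case I can now name the closed set deciding $b$, and extend II's answer to a condition $q$ deciding $b$. If $q$ forces $b$, give $e$ the value $0$ and stop. Otherwise give $e$ its simulated value, if it has one, and use (a) to continue the original strategy. Any assignment at which I then stops has Boolean value at most $b\wedge\neg b=0$, so he wins in this case too. ∎

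The next lemma combines several strategies, and turns later stages of the iteration into a strategy over an earlier poset. A *cross couple* of conditions $q^0,q^1$ is a couple selected by $q^0\cup q^1$ but by neither condition alone.

**Lemma 4.** *Let $q^0,q^1\in P_\delta$, with $r=q^0\cup q^1$ a function. Suppose that $F_1,\dots,F_n$ and the sets $E_{kl}$ of the cross couples are pairwise disjoint and disjoint from $\mathrm{Dom}(r)$, and that $(r,F_m)$ secures $b_m$ for each $m$. Put*
$$F=\bigcup_m F_m,\qquad b^*=[r]\wedge\bigwedge_m b_m.$$
*Let $\xi\le\delta$ and $b^*\le b\in\mathbb B_\xi$. Let $H$ be the union of the $E_{kl}$ over the cross couples of stages $\ge\xi$. Then*

*(a) $(r|\xi,F\cup H)$ secures $b$ over $P_\xi$;*

*(b) if $\{k,l\}$ is a cross couple of stage $\xi$, then $(r|\xi,(F\cup H)\setminus E_{kl})$ secures $b_{kl}\to b$ over $P_\xi$;*

*(c) $b^*\ne0$.*

**Proof.** (a) Player I conducts auxiliary plays, in which he supplies II's moves himself. He starts one from each $(r,F_m)$, following a strategy securing $b_m$, and labels it $\delta$. For each cross couple $\{i,j\}$ of a stage $\eta\ge\xi$ he starts a play following $\sigma_{ij}$, and labels it $\eta$. A play labelled $\eta$ names only sets whose stages are below $\eta$.

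He maintains an assignment $f$, initially $r$, with these properties.

1. $f$ includes $r$, the assignments of all auxiliary plays, and $p_i$ for every item $i$ it selects.
2. The reserves of the unfinished plays are pairwise disjoint and disjoint from $\mathrm{Dom}(f)$.
3. Each couple of a stage $\ge\xi$ selected by $f$ is met by $f$ or has an unfinished play.
4. The position in the main play consists of $f|\xi$ and the union of the reserves in 2.

To obtain 4 initially, he releases the reserves of any plays which stop at once.

Each unfinished play has named a closed set. Choose a play whose set $M$ has least height, and among these, one of least label. Call it the *active* play. No reserved pair is in $M$. In the main play I names $M$ with its stages $\ge\xi$ deleted, which is legal by the minimality of the height. Let II answer $p,d,u$.

Let $u'$ consist of $u$ and those stages of $M$ which have an item in $\mathrm{Dom}(f)$. Let $d'$ consist of the vertices of $M$ lying in $d$, in $\mathrm{vert}(f)$, in a reserved pair, or in one of the intersections $T_\eta\cap T_\zeta$ $(\eta,\zeta\in u')$ that are finite. Both sets are finite. Form $p'$ from $p\cup(f|M)$ by giving the value $0$ to every unassigned item of a stage $\eta\in u'$, $\eta\ge\xi$, whose cell meets $d'$.

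We check that $p'\in P|M$. Below $\xi$ this holds because $p$ is a condition. For later selected items $i$, closedness gives $p_i\subseteq f|M$. Suppose a selected couple $\{i,j\}$ in $M$ had an unfinished play. That play's named set would lie in $M_{ij}\subseteq M$, and its label would be smaller than the active label. This contradicts our choice. So every such couple of a stage $\ge\xi$ is met by $f$, and hence by $f|M$.

Answer $p',d',u'$ in the active play, and let its strategy choose $q$, $v$ and a new reserve. Put $f'=f\cup q\cup v$; this is a function. Start a new play, following $\sigma_{ij}$ and labelled by its stage, for each couple $\{i,j\}$ of a stage $\eta\ge\xi$ which is selected by $f'$ but by neither $f$ nor $q$.

In such a couple one item, say $i$, is newly selected by $q$. The other is selected by $f$ and is not in $M$. Therefore
$$\eta\in u',\qquad a_i\subseteq M\setminus d',\qquad a_j\cap M=\emptyset .$$
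Moreover, each $e\in E_{ij}$ is $\zeta$-safe for $f'$ whenever $\zeta\in u'$ and $\zeta<\eta$. If $T_\eta\cap T_\zeta$ is infinite, this is (R3). If it is finite, then $a_i\cap T_\zeta=\emptyset$ by the choice of $d'$.

Now we verify 2. Every newly reserved pair, whether of the active play or of a new play, joins $M\setminus d'$ to the complement of $M$. So it is unassigned and differs from all the old reserved pairs. New couples of the same stage have disjoint reserves, since the cells are disjoint. New couples of different stages have disjoint reserves by the safety just proved. The new pairs of the active play are $\eta$-safe for all $\eta\in u'$, so they avoid the reserves of the new couples.

In the main play, I answers with $q|\xi$, $v$, and the union of the reserves of the unfinished plays. The preceding observations show that this is legal and that 1–4 hold for $f'$.

Every auxiliary play has finitely many rounds, and each round starts finitely many plays of smaller label. By König's lemma the procedure terminates. At the end $[f]\le b^*$, and $f$ meets all its selected couples of stages $\ge\xi$. If $s\in P_\xi$ includes $f|\xi$, then $s\cup f$ is a condition forcing $b$. Thus no such $s$ forces $\neg b$, and $[f|\xi]\le b$.

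(b) Replace the play of $\{k,l\}$ by a one-round play with empty reserve. It names $M_{kl}$ and extends II's answer to a condition which either meets $\{k,l\}$ or forces $\neg b_{kl}$. Such an extension exists in $P|M_{kl}$ by elementarity. In the first case continue as in (a). In the second, I stops the main play at the end of that round.

(c) If $b^*=0$, apply (a) with $\xi=0$ and $b=0$. Every assignment over $P_0$ is a condition. So II can always move, and the final assignment has nonzero value, a contradiction. ∎

**Definition.** An *array* over $P_\delta$ is a family $(q_n,c_n)_{n\in N}$ of conditions and pairwise disjoint finite nonempty subsets of $\lambda$ such that, for $n\ne m$:

**(A1)** $q_n\cup q_m$ is a function and $c_m\cap\mathrm{vert}(q_n)=\emptyset$.

**(A2)** If $\{k,l\}$ is a cross couple, with $k$ selected by $q_n$ and $l$ by $q_m$, then $a_k\subseteq c_n$ and $a_l\subseteq c_m$. The sets $E_{kl}$ of these couples are pairwise disjoint.

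The set $F_{nm}$ of *free pairs* consists of the members of $c_n\otimes c_m$ not claimed by $q_n\cup q_m$. By (A1), all pairs of $c_n\otimes c_m$ are unassigned in $q_n\cup q_m$, and only cross couples can claim them. So Lemma 4 applies to disjoint subsets of $F_{nm}$.

An array $(q'_n,c'_n)_{n\in N'}$ *refines* this one if $N'\subseteq N$, $q'_n\le q_n$, $c'_n\supseteq c_n$ and $F'_{nm}\supseteq F_{nm}$. By the $\Delta$-system lemma, any family $(q_n,c_n)$ of regular uncountable size with disjoint finite $c_n$ can be thinned out, keeping its size, to satisfy (A1).

**Lemma 5.** *Let $\mu$ be regular and uncountable. Given conditions $q_n$ and distinct vertices $x_n$ $(n<\mu)$, there is an array $(q_n,c_n)_{n\in N}$ with $|N|=\mu$ and $x_n\in c_n$. Consequently $P_\delta$ is ccc.*

**Proof.** Thin out so that the domains of the $q_n$ form a $\Delta$-system on whose root they agree. Arrange also that their sets of stages form a $\Delta$-system with root $u$, and that the sets $\mathrm{vert}(q_n)\cup\{x_n\}$ form one with root $d$ and remainders $c_n\ni x_n$. This gives (A1).

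Let $d'$ be the union of $d$ and those intersections $T_\eta\cap T_\zeta$ $(\eta,\zeta\in u)$ that are finite. Only finitely many items of stages in $u$ have cells meeting $d'$. Discard the finitely many $n$ for which such an item lies in $\mathrm{Dom}(q_n)$ outside the root. Now every cross couple has its stage in $u$ and its cells disjoint from $d'$. Two cross couples of different stages have disjoint sets $E_{kl}$, by the choice of $d'$ or by (R3). For couples of the same stage this is automatic. Hence (A2) holds.

By Lemma 4(c), any two conditions of an array are compatible. Taking $\mu=\omega_1$ gives the ccc. ∎

From now on all arrays have $\kappa$ members, and thinning out preserves this size.

**Lemma 6.** *Let $\xi<\chi$. Every array over $P_\xi$ has a refinement $(p_i,a_i)_i$ which satisfies (R1)–(R3) as a stage $\xi$, with $E_{ij}$ its sets of free pairs.*

**Proof.** Fewer than $\chi$ sequences are initial segments of members of the earlier $w_\zeta$. Make $|c_n|$ constant and apply Lemma 2(b) to each coordinate in turn. This gives $w_\xi$ as in (R1) and $\kappa$ many $n$ with $c_n\subseteq T_\xi$.

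A member of an earlier $w_\zeta$ comparable with $\tau\in w_\xi$ must be an initial segment of $\tau$, and the $w_\zeta$ are pairwise disjoint. So $T_\zeta\cap T_\xi$ is infinite for only finitely many $\zeta<\xi$. Extend $q_n$ by giving the value $0$ to all unassigned items of these stages whose cells meet $c_n$. Thin out to restore (A1). The selected items and free pairs have not changed.

If a free pair belongs to $E_{kl}$ for a couple of one of these stages, both $k$ and $l$ now have values. They are not both selected, since the pair is free. This is (R3). ∎

## 4. The universal graph

**Theorem 1.** *Assume GCH. Let $\omega<\kappa\le\lambda$ be regular, and let $\chi$ be a cardinal with $\mathrm{cf}(\chi)>\lambda$. In a cardinal and cofinality preserving extension, $2^{\aleph_0}=2^\lambda=\chi$ and there is a strongly universal $(\lambda,\kappa)$-graph.*

**Proof.** Over the model of Lemma 2 we build a system of length $\chi$. Stage $\xi$ treats a $P_\xi$-name $\dot Y_\xi$ for a graph on $\lambda$. Write $Y_\xi(yy')$ for the Boolean value that $y,y'$ are adjacent; it is $0$ if $y=y'$. By the ccc, $\chi^\lambda=\chi$ and $\mathrm{cf}(\chi)>\lambda$, the usual bookkeeping ensures that every nice $P_\chi$-name for such a graph is treated $\chi$ times. There are two kinds of stages.

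*Clique stages.* A *candidate* at $\xi$ is an array $(p_i,a_i)_i$ over $P_\xi$ satisfying (R1)–(R3), together with distinct vertices $y_i$, such that $(p_i\cup p_j,E_{ij})$ secures
$$b_{ij}=Y_\xi(y_iy_j)$$
for all $i\ne j$. Call it *harmful* if it has a refinement $(q_i,c_i)_{i\in N}$ over $P_\xi$, with free pairs $F_{ij}$, and there are $z_i\in a_i$ such that, for distinct $i,j\in N$,
$$z_iz_j\in E_{ij}\quad\text{and}\quad(q_i\cup q_j,\ F_{ij}\setminus E_{ij})\text{ secures }b_{ij}\to X(z_iz_j).$$
If some candidate is not harmful, use one as stage $\xi$.

*Embedding stages.* Suppose every candidate is harmful. Choose a sequence $\tau$ of length one incomparable with all members of the earlier $w_\zeta$, and put $w_\xi=\{\tau\}$. For $y'\le y<\lambda$ fix a closed set for $P_\xi$ deciding $Y_\xi(yy')$. Since $\lambda$ is regular, there are pairwise disjoint countably infinite sets $C_y\subseteq A_\tau$ such that $\min C_y$ is at least the height of this closed set for every $y'\le y$.

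For each $\alpha\in\bigcup_yC_y$ introduce an item with cell $\{\alpha\}$ and empty condition. To the couple given by $\alpha\in C_y$ and $\alpha'\in C_{y'}$ attach the value
$$X(\alpha\alpha')\leftrightarrow Y_\xi(yy').$$
Player I secures it in one round: he names the chosen closed set, decides $Y_\xi(yy')$, and assigns $\alpha\alpha'$ accordingly. Thus (R1)–(R4) hold.

**Claim 1.** *In the extension by $P_\chi$, every $(\lambda,\kappa)$-graph is isomorphic to an induced subgraph of $X$, and $2^{\aleph_0}=2^\lambda=\chi$.*

**Proof.** Such a graph has a nice name which every condition forces to be $K(\kappa)$-free. Suppose this name is treated at $\xi$. If $\xi$ were a clique stage, the $\kappa$ assignments $p_i\cup\{(i,1)\}$ would be conditions. By the ccc, some condition would force $\kappa$ of them into the generic filter. The corresponding $y_i$ would form a clique in $Y_\xi$. So $\xi$ is an embedding stage.

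Let $p\in P_{\xi+1}$ and $y<\lambda$. Extend $p|\xi$ to decide $Y_\xi(yy')$ for every $y'$ such that $p$ selects an item of stage $\xi$ in $C_{y'}$. Choose an unmentioned $\alpha\in C_y$, and assign the pairs joining it to those selected vertices accordingly. Extend again in $P_\xi$ to meet the finitely many couples involved. The item of $\alpha$ can now be given either value, and this remains so after any further extension in $P_\xi$.

Consequently every $C_y$ contains a selected vertex, and choosing one from each gives an induced copy of $Y_\xi$. It also follows that the selected subset of $C_0$ does not belong to the extension by $P_\xi$. There are $\chi$ embedding stages, so $2^{\aleph_0}\ge\chi$. Counting names gives $2^\lambda\le\chi$. ∎

It remains to prove that $X$ is forced to be $K(\kappa)$-free. Call an array $(q_n,c_n)_n$ over $P_\chi$, with vertices $x_n\in c_n$, a *witness* if
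$$(q_n\cup q_m,\ F_{nm}\setminus\{e\})\text{ secures }X(x_nx_m)\qquad\text{for all }n\ne m\text{ and all }e\in[\lambda]^2.\tag{1}$$
Suppose some condition forces that $\dot C$ is a $\kappa$-clique of $X$. Choose extensions $q_n$ of it forcing distinct vertices $x_n$ into $\dot C$, and apply Lemma 5. This gives a witness, since I can stop at once. So it suffices to show that there are no witnesses.

**Claim 2.** *Any witness can be thinned out so that, for a single stage $\xi$, each $x_nx_m$ is claimed by a cross couple of $q_n,q_m$ of stage $\xi$.*

**Proof.** The pair $e=x_nx_m$ is not free. Otherwise $F_{nm}\setminus\{e\}$ would secure $X(e)$ and $\{e\}$ would secure $\neg X(e)$, contrary to Lemma 4(c).

Thin out so that the sets of stages of the $q_n$ form a $\Delta$-system with root $u$. Arrange also that the set of $\eta\in u$ for which $q_n$ selects an item of stage $\eta$ with $x_n$ in its cell is independent of $n$. This set is nonempty by the first paragraph. Let $\xi$ be its least member, and $k_n$ the corresponding items. By (A1), $\{k_n,k_m\}$ is a cross couple. If $x_nx_m\notin E_{k_nk_m}$, then by (R2) it is claimed by a couple of an earlier stage. That is again a cross couple, which contradicts the minimality of $\xi$. ∎

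Suppose there is a witness. Take one as in Claim 2, with stage $\xi$ and items $k_n$. Let $D_n$ be the set of vertices below $x_n$ which lie in the cell of an item of a stage $\ge\xi$ selected by $q_n$. We may assume that $|D_n|=h$ for all $n$. **Choose the witness so that $h$ is least possible.**

Let $H_{nm}$ be the union of the $E_{kl}$ over the cross couples of $q_n,q_m$ of stages $\ge\xi$. Then $\mathbf a^0=(q_n|\xi,c_n)_n$ is an array over $P_\xi$, with free pairs $F_{nm}\cup H_{nm}$.

**Claim 3.** *$\xi$ is an embedding stage.*

**Proof.** Otherwise, identifying $n$ with $k_n$, the array $\mathbf a^0$ refines the candidate used at $\xi$. By (1) and Lemma 4(b), its free pairs outside $E_{k_nk_m}$ secure $b_{k_nk_m}\to X(x_nx_m)$. Since $x_nx_m\in E_{k_nk_m}$, that candidate was harmful. ∎

Let $x_n\in C_{y_n}$, and thin out so that the $y_n$ are distinct. Put $b_{nm}=Y_\xi(y_ny_m)$. As $q_n,q_m$ select the items of $x_n,x_m$, we have $[q_n\cup q_m]\wedge X(x_nx_m)\le b_{nm}$. By (1) and Lemma 4(a), over $P_\xi$,
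$$\big((q_n\cup q_m)|\xi,\ (F_{nm}\cup H_{nm})\setminus\{e\}\big)\text{ secures }b_{nm}\qquad\text{whenever }e\notin H_{nm}.\tag{2}$$

For $\ell=0,\dots,h$ we define successive refinements $\mathbf k^\ell$ and $\mathbf a^{\ell+1}$ over $P_\xi$. Write $F_{nm}(\mathbf a)$ for the free pairs of an array $\mathbf a$. Given $\mathbf a^\ell$, obtain $\mathbf k^\ell$ from Lemma 6. By (2) and Lemma 3(a), it is a candidate at $\xi$ with the vertices $y_n$. Since $\xi$ is an embedding stage, this candidate is harmful. Let $\mathbf a^{\ell+1}$ and the vertices $z^\ell_n$ show this. Thus $z^\ell_nz^\ell_m\in F_{nm}(\mathbf k^\ell)$ and, starting from the union of the two conditions of $\mathbf a^{\ell+1}$,
$$L^\ell_{nm}=F_{nm}(\mathbf a^{\ell+1})\setminus F_{nm}(\mathbf k^\ell)\quad\text{secures}\quad b_{nm}\to X(z^\ell_nz^\ell_m).\tag{3}$$
For fixed $n,m$, the sets $L^\ell_{nm}$ are pairwise disjoint and disjoint from $F_{nm}\cup H_{nm}$.

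**Claim 4.** *For distinct indices $n,m$ of $\mathbf a^{\ell+1}$, we have $z^\ell_nz^\ell_m\in H_{nm}$. For all but at most one such index $n$, we have $z^\ell_n\in D_n$.*

**Proof.** Put $e=z^\ell_nz^\ell_m$, and suppose that $e\notin H_{nm}$ or $\max e\ge\max(x_n,x_m)$. Then, starting from the conditions of $\mathbf a^{\ell+1}$, the reserve $F_{nm}(\mathbf k^\ell)$ secures $b_{nm}\wedge\neg X(e)$. In the first case, give $e$ the value $0$ and use (2). In the second case use Lemma 3(b), since $b_{nm}$ is decided by a closed set of height $\le\max(x_n,x_m)$. Together with (3), this contradicts Lemma 4(c).

So $e\in H_{nm}$ and $\max(z^\ell_n,z^\ell_m)<\max(x_n,x_m)$. By the first fact, (A2), and the disjointness of the vertex sets of $\mathbf k^\ell$, the vertex $z^\ell_n$ lies in a cell of a stage $\ge\xi$ selected by $q_n$. By the second, $z^\ell_n\ge x_n$ for at most one $n$. ∎

Discard the finitely many exceptional indices. Since $|D_n|=h$, two of $z^0_n,\dots,z^h_n$ coincide. Thin out so that $z^\ell_n=z^{\ell'}_n=z_n$ for fixed $\ell<\ell'$. Write $\mathbf a^{h+1}=(q'_n,c'_n)_n$, and put $q^*_n=q'_n\cup q_n$. This is a condition of $P_\chi$, because $q'_n\le q_n|\xi$ in $P_\xi$.

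Thin out once more to obtain (A1) for $(q^*_n,c'_n)_n$. Its cross couples below $\xi$ are those of $\mathbf a^{h+1}$, and its remaining cross couples are those of the original witness. Since $H_{nm}\subseteq F_{nm}(\mathbf a^{h+1})$, (A2) holds too. So it is an array, with free pairs
$$F^*_{nm}=F_{nm}(\mathbf a^{h+1})\setminus H_{nm}\ \supseteq\ F_{nm}\cup L^\ell_{nm}\cup L^{\ell'}_{nm}.$$

Let $e$ be any pair. Starting from $q^*_n\cup q^*_m$, the reserve $F_{nm}\setminus\{e\}$ secures $X(x_nx_m)$, and hence $b_{nm}$. One of $L^\ell_{nm},L^{\ell'}_{nm}$ omits $e$, and by (3) and Lemma 3(a) it secures $b_{nm}\to X(z_nz_m)$. Lemma 4(a), with both lengths equal to $\chi$, now shows that $F^*_{nm}\setminus\{e\}$ secures $X(z_nz_m)$.

Thus the new array, with the vertices $z_n$, is a witness. The pairs $z_nz_m$ lie in $H_{nm}$, so the stage which Claim 2 gives for it is at least $\xi$. At stages $\ge\xi$, the conditions $q^*_n$ and $q_n$ select the same items. Also $z_n\in D_n$. The set corresponding to $D_n$ for the new witness is therefore contained in $D_n\setminus\{z_n\}$, which contradicts the minimality of $h$.

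There are no witnesses, so $X$ is $K(\kappa)$-free. By Claim 1 it is strongly universal. ∎

Together with Galvin's theorem, this shows that the existence of a weakly or strongly universal $(\lambda,\kappa)$-graph is independent of ZFC for regular $\omega<\kappa\le\lambda$. Combining the results gives the following criterion.

**Theorem 2.** *Assume GCH. Let $\kappa\le\lambda$ be infinite cardinals, each either regular or of countable cofinality. The following are equivalent.*

*(a) $\mathrm{cf}(\kappa)>\omega$.*

*(b) Some cofinality preserving extension has a strongly universal $(\lambda,\kappa)$-graph.*

*(c) Some cofinality preserving extension has a weakly universal $(\lambda,\kappa)$-graph.*

*In particular, this holds for all infinite $\kappa\le\lambda<\aleph_{\omega_1}$.*

**Proof.** Assume (a). If $\lambda$ is regular, Theorem 1 gives (b). Otherwise $\mathrm{cf}(\lambda)=\omega<\mathrm{cf}(\kappa)$, and a strongly universal graph exists in the ground model by [3, Theorem 1]. Clearly (b) implies (c), and (c) implies (a) by Lemma 1. ∎

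**Remark.** We have not settled the cases in which $\omega<\mathrm{cf}(\kappa)\le\mathrm{cf}(\lambda)$ and at least one of $\kappa,\lambda$ is singular. Our proof needs the regularity of $\kappa$ to extract arrays, and that of $\lambda$ to place the blocks $C_y$.
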